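\documentclass[a4paper,11pt,fleqn]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exs}[Thm]{Examples}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\LL{\mathcal{L}}
\newcommand\EE{\mathcal{E}}
\newcommand\UU{\mathcal{U}}

\begin{document}
\title{On the structure of groups endowed with a one-sided compatible C-relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the C-relations on a group which are only assumed to be invariant under left translations. Each is, in a unique way, a lifting of irreducible relations, which are trivial, linear or branching. A single universal axiom holds exactly when the third kind is absent. This gives the exact range of validity of Lehéricy's structure theorem for two-sided invariant C-relations. We also show that an elementary amenable or linear group admits no branching if and only if its finitely generated subgroups are virtually polycyclic.
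\end{abstract}

\section*{Introduction}

C-relations, studied by Adeleke and Neumann \cite{AN}, encode the branching of a tree on a set of its branches. Macpherson and Steinhorn \cite{MS} considered groups with a C-relation invariant under left and right translations, and Delon \cite{Delon} removed their density assumption. Lehéricy \cite{Leh} determined the structure of all such groups. He encoded the relation by a quasi-order satisfying three axioms $(CQ_1)$, $(CQ_2)$, $(CQ_3)$, and proved that it is obtained from valuations and group orders by two operations, lifting and welding. Kuhlmann and Lehéricy \cite{KL} deduced a Baer-Krull theorem, and Zaguia \cite{Zag} recently studied a related decomposition for binary relations. All of these works on groups assume invariance on both sides.

The goal of this paper is to remove that assumption, which amounts to dropping the conjugation axiom $(CQ_3)$. The resulting class is much larger. It contains all left-ordered groups, and every transitive action of a group $G$ on a set with an invariant C-relation gives a left-invariant C-relation on $G$.

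Our main result, Theorem \ref{structure}, is a bijection between the left-invariant C-relations on an arbitrary group and the families of irreducible relations indexed by a valuation. An irreducible relation is trivial, or comes from a total quasi-order, or is of a third kind which we call branching. The first two kinds account for valuations, orders and welding. Theorem \ref{range} then shows that the relation is built from valuations and orders \emph{if and only if} its quasi-order satisfies
\[(CQ_3')\qquad g^{-1}\precnsim h\precsim g\ \Rightarrow\ h^{-1}\sim g^{-1}.\]
This formula appears in \cite{Leh} as a consequence of the three axioms. It is thus the weakest hypothesis which can replace $(CQ_3)$. In the two-sided case we recover the structure theorem of \cite{Leh}, now with uniqueness.

We next ask for which groups no hypothesis is needed at all. Proposition \ref{criterion} gives a criterion valid in every group. Theorem \ref{groups} shows that it is necessary for all the subgroups $\langle y^ixy^{-i}\mid i\in\Z\rangle$ to be finitely generated. It also shows that this is sufficient in a class containing all elementary amenable groups, all linear groups and all groups of subexponential growth. In particular, a finitely generated solvable group is polycyclic if and only if all its left-invariant C-relations are built from valuations and orders. We have not been able to prove sufficiency for all groups. We show that a counterexample would yield a left-orderable one.

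Several ideas come from elsewhere. Decomposing a transitive action along a chain of convex blocks is classical for ordered permutation groups \cite{Holland}. Our branching actions are close to the focal actions on directed trees of \cite{BMRT}. The criterion of Proposition \ref{criterion} is the version for quasi-orders of a question of Frege, answered in \cite{ADN}; for the resulting theory of semilinear orders see \cite{KM}, and \cite{Var} for nilpotent and solvable groups. The construction in Lemma \ref{necessary} is the tree of an ascending HNN extension, as in \cite{Brown}. The finiteness condition goes back to Milnor \cite{Milnor} and is studied in \cite{KR,LMR}.

Section \ref{prelim} collects facts about C-relations. In Section \ref{leftsection} we axiomatize left C-quasi-orders and study irreducible relations. Section \ref{structuresection} treats quotients and liftings and ends with the structure theorems. Section \ref{groupsection} is devoted to the groups in which no branching occurs.

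\section{Preliminaries}\label{prelim}

A \textbf{quasi-order} (q.o) is a reflexive and transitive relation. For a q.o $\precsim$, we write $\sim$ for the associated equivalence relation and $\precnsim$ for the strict relation. For a q.o $\leq$, the strict relation is written $<$. A q.o is \textbf{trivial} if it has one class. Free subsemigroups and free subgroups are always of rank two.

A \textbf{C-relation} on a set $X$ is a ternary relation satisfying:
\begin{itemize}
\item[$(C_1)$] $C(x,y,z)\Rightarrow C(x,z,y)$.
\item[$(C_2)$] $C(x,y,z)\Rightarrow\neg C(y,x,z)$.
\item[$(C_3)$] $C(x,y,z)\Rightarrow C(w,y,z)\vee C(x,w,z)$.
\item[$(C_4)$] $x\neq y\Rightarrow C(x,y,y)$.
\end{itemize}
Set $B(y,z):=\{x\mid\neg C(x,y,z)\}$. Then $B(y,y)=\{y\}$, and we call $B(y,z)$ a \textbf{ball} when $y\neq z$. A \textbf{cluster} is a non-empty set $A$ such that $B(y,z)\subseteq A$ for all $y,z\in A$. A family of non-empty sets is \textbf{laminar} if any two of its members are disjoint or nested. The following facts are standard, and we will use them without reference.

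\begin{Lem}\label{clusters}
\begin{enumerate}[(i)]
\item The clusters form a laminar family. A union or an intersection of clusters with a common point is a cluster.
\item $B(y,z)$ is the smallest cluster containing $y$ and $z$.
\item Every cluster other than $X$ lies in a ball, and any two balls lie in a common ball.
\item Let $\LL$ be a laminar family on a set $X$. Let $C_\LL(x,y,z)$ mean that $y=z\neq x$ or that some member of $\LL$ contains $y$ and $z$ but not $x$. Then $C_\LL$ is a C-relation, the members of $\LL$ are clusters, and the ball $B(y,z)$ is the intersection of $X$ and the members of $\LL$ containing $y$ and $z$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) If $A,A'$ are clusters with $z\in A\cap A'$, $y\in A\setminus A'$ and $x\in A'\setminus A$, then $C(x,y,z)$ and $C(y,x,z)$ both hold, against $(C_2)$. Clusters with a common point thus form a chain, and the second claim follows.

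(ii) By $(C_2)$ and $(C_1)$, $B(y,z)$ contains $y$ and $z$. Take $u,w\in B(y,z)$ and $x\notin B(y,z)$. By $(C_3)$ we have $C(x,u,z)$ and $C(x,w,z)$. If $C(x,u,w)$ failed, then $(C_1)$ and $(C_3)$ would give both $C(w,u,z)$ and $C(u,w,z)$, against $(C_2)$. So $B(y,z)$ is a cluster. Minimality holds by definition.

(iii) If $A$ is a cluster, $x\in A$ and $y\notin A$, then $B(x,y)\supseteq A$ by (i). Apply this to one point from each of two disjoint balls to get the second claim.

(iv) Add the singletons to $\LL$. Then $(C_1)$ and $(C_4)$ are clear, and $(C_2)$ is laminarity. For $(C_3)$, take $A\in\LL$ witnessing $C_\LL(x,y,z)$ and distinguish whether $w\in A$. The rest is immediate.
\end{proof}

Let a group $N$ act on $(X,C)$; \textit{actions on $(X,C)$ are always by automorphisms}. An \textbf{$N$-block} is a cluster $E$ such that each $nE$, $n\in N$, is equal to $E$ or disjoint from $E$. For a cluster $D$, set
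\[D^N:=\bigcup\{nD\mid n\in N,\ nD\supseteq D\}.\]
This is the union of a chain. If $N$ is normal in a group $H$ acting on $(X,C)$, then $(hD)^N=hD^N$ for all $h\in H$.

\begin{Lem}\label{hull}
$D^N$ is an $N$-block.
\end{Lem}

\begin{proof}
It is a cluster. If $D'\subseteq D''$ are two $N$-translates of $D$, then the translates containing $D''$ form a final segment of those containing $D'$, so $D'^N=D''^N$. Now assume that $nD^N=(nD)^N$ meets $D^N$. Then a translate containing $nD$ meets a translate containing $D$. The larger one contains both $nD$ and $D$, so $(nD)^N=D^N$.
\end{proof}

A \textbf{fork} for the action of $N$ is a triple $(D,a,b)$, where $D$ is a cluster, $a,b\in N$, and $aD$ and $bD$ are disjoint subsets of $D$. In that case $a$ and $b$ generate a free semigroup. Indeed, two positive words with different first letters send $D$ to disjoint sets, and a non-empty positive word sends $D$ to a proper subset of $D$.

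\section{Left C-quasi-orders}\label{leftsection}

\subsection{Definition and axiomatization}

\begin{Def}
A C-relation on a group $G$ is \textbf{left-compatible} if it is invariant under left translations, and \textbf{compatible} if it is also invariant under right translations. Its \textbf{left C-q.o} is defined by $x\precsim y\Leftrightarrow x\in B(1,y)$.
\end{Def}

Equivalently, $x\precsim y$ means $B(1,x)\subseteq B(1,y)$. So $\precsim$ is a total q.o, and every cluster containing $1$ is an initial segment. The next proposition is the one-sided part of the axiomatization in \cite{Leh}, where $(CQ_2)$ is written in mirror image.

\begin{Prop}\label{axioms}
The map $C\mapsto\ \precsim$ is a bijection from the left-compatible C-relations on $G$ to the total q.o's satisfying:
\begin{itemize}
\item[$(CQ_1)$] $x\neq1\Rightarrow1\precnsim x$.
\item[$(CQ_2)$] $x\precsim y\Rightarrow y^{-1}x\precsim y^{-1}$.
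\end{itemize}
Moreover, $C$ is compatible if and only if $\precsim$ also satisfies:
\begin{itemize}
\item[$(CQ_3)$] $x\precsim y\Rightarrow zxz^{-1}\precsim zyz^{-1}$.
\end{itemize}
\end{Prop}

\begin{proof}
If $C$ is left-compatible, then $(CQ_1)$ follows from $B(1,1)=\{1\}$ and $(CQ_2)$ from $y^{-1}B(1,y)=B(1,y^{-1})$. We recover $C$ by the formula $C(x,y,z)\Leftrightarrow z^{-1}y\precnsim z^{-1}x$. Conversely, given $\precsim$, this formula defines a left-invariant relation. It satisfies $(C_2)$ and $(C_3)$ because $\precsim$ is a total q.o, and $(C_4)$ by $(CQ_1)$. By $(CQ_2)$, $y^{-1}x\precsim y^{-1}z$ implies $z^{-1}x\precsim z^{-1}y$, which is $(C_1)$. Finally, a left-invariant relation is right-invariant if and only if it is invariant under conjugation.
\end{proof}

\subsection{Irreducible C-relations}

Without $(CQ_3)$, the subgroups which appear need not be normal, so we work with coset spaces. In this subsection, a group $H$ acts transitively on $(X,C)$ and $X$ has at least two points. We say that $C$ is \textbf{irreducible} if the only $H$-blocks are the singletons and $X$.

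\begin{Lem}\label{cofinal}
$C$ is irreducible if and only if for all balls $D,F$ there is $h\in H$ with $F\subseteq hD$.
\end{Lem}

\begin{proof}
If $C$ is irreducible, then $D^H=X$ by Lemma \ref{hull}. Write $F=B(x,y)$. Some translate of $D$ contains $x$ and $y$, hence $F$. Conversely, let $E$ be an $H$-block with two points. It contains a ball $D$. For $x\in E$ and $y\neq x$, choose $h$ with $B(x,y)\subseteq hD$. Then $hE$ meets $E$, so $y\in hE=E$.
\end{proof}

An $H$-invariant total q.o $\leq$ on $X$ defines an invariant C-relation
\[C_\leq(x,y,z)\Leftrightarrow(y=z\neq x)\vee(y<x\wedge z<x).\]
This is $C_\LL$ for the chain $\LL$ of the sets $I_z:=\{x\mid x\leq z\}$. We call $C_\leq$ \textbf{trivial} if $\leq$ is trivial, and \textbf{linear} otherwise. We call $C$ \textbf{branching} if it is irreducible and has two disjoint balls.

\begin{Prop}\label{trichotomy}
The relations $C_\leq$ are irreducible, and $C_\leq$ determines $\leq$. Every irreducible relation is exactly one of the following: trivial, linear, branching. If it is branching, then every ball $D$ is part of a fork $(D,a,b)$.
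\end{Prop}

\begin{proof}
For $C_\leq$ we have $B(y,z)=I_z$ whenever $y\neq z$ and $y\leq z$. Every $I_z$ is a ball: this is clear if $\leq$ is trivial, and otherwise $X$ has no least element by transitivity of the action. So the balls form a chain on which $H$ is transitive, and $C_\leq$ is irreducible by Lemma \ref{cofinal}. Moreover, $y\leq z$ holds if and only if every ball containing $z$ contains $y$.

Now let $C$ be irreducible. Assume first that the balls form a chain. Define $y\leq z$ to mean that every ball containing $z$ contains $y$. This is an invariant total q.o. Let $y\leq z$ with $y\neq z$. Clearly $I_z\subseteq B(y,z)$. Conversely, every ball containing $z$ contains $y$, hence $B(y,z)$, so $B(y,z)\subseteq I_z$. Thus $C=C_\leq$.

Otherwise there are disjoint balls $D_1,D_2$, contained in a ball $F$. Given a ball $D$, Lemma \ref{cofinal} provides $h,h_1,h_2$ with $hF\subseteq D$ and $h_iD\subseteq D_i$. Then $(D,hh_1,hh_2)$ is a fork.
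\end{proof}

\section{Structure of left-compatible C-relations}\label{structuresection}

We begin with examples showing what changes when $(CQ_3)$ is dropped.

\begin{Exs}\label{examples}
\begin{enumerate}[(a)]
\item If $\leq$ is a left order on $G$, then $C_\leq$ is left-compatible. It is compatible only if $\leq$ is also right-invariant.
\item Let $G$ be the group of maps $t\mapsto p^kt+c$, with $p$ a fixed prime, $k\in\Z$ and $c\in\Z[1/p]$. Take $\theta\in\Q_p\setminus\Q$. Then $G$ acts freely on the dense subset $G\theta$ of $\Q_p$, which we identify with $G$. The traces of the $p$-adic balls define a left-compatible C-relation on $G$. Since $G$ permutes these balls transitively, the relation is branching.
\item Let $H$ act transitively on $(X,C)$, with $|X|\geq2$, and fix $o\in X$. Let $Y$ be the set of maps $f:\Z\to X$ which are almost everywhere equal to $o$. For $f\in Y$, $n\in\Z$ and a cluster $A$ of $X$, set
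\[Y(f,n,A):=\{f'\in Y\mid f'(n)\in A\text{ and }f'(m)=f(m)\text{ for all }m>n\}.\]
These sets form a laminar family, invariant under the transitive action of $H\wr\Z$. Each ball lies between $Y(f,n-1,X)$ and $Y(f,n,X)$ for some $f$ and $n$, and $H\wr\Z$ permutes the sets $Y(f,n,X)$ transitively. So $Y$ is branching. It contains a copy of $(X,C)$, obtained by varying one coordinate. Thus every transitive C-relation occurs inside a branching one, and no list of the branching relations should be expected.
\end{enumerate}
\end{Exs}

\subsection{Quotients}

Let $C$ be left-compatible on $G$. A \textbf{convex subgroup} is a subgroup which is a cluster. The convex subgroups form a chain, which contains $\{1\}$ and $G$ and is closed under unions and intersections.

Let $K\subsetneq H$ be convex subgroups. Consider the clusters contained in $H$ which are unions of left cosets of $K$. Their images in $H/K$ form an $H$-invariant laminar family. We call the associated C-relation the relation \textbf{induced} on $H/K$.

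\begin{Lem}\label{quotient}
\begin{enumerate}[(i)]
\item If $y,z\in H$ and $yK\neq zK$, then $B(y,z)$ is the preimage of $B(yK,zK)$.
\item The preimage of a cluster of $H/K$ is a cluster of $G$.
\item The induced relation is irreducible if and only if no convex subgroup lies strictly between $K$ and $H$.
\end{enumerate}
\end{Lem}

\begin{proof}
The cosets of $K$ are clusters, and $B(y,z)$ is contained in none of them. So $B(y,z)$ contains each coset which it meets. It lies in $H$, and (i) follows from Lemma \ref{clusters}(iv). Statement (ii) follows from (i) and from the inclusion $B(y,z)\subseteq yK$ when $yK=zK$.

For (iii), it suffices by transitivity to consider $H$-blocks containing the point $K$. The preimage $A$ of such a block is a cluster containing $1$, and $aA=A$ for all $a\in A$. So $A$ is a convex subgroup. Conversely, the image of a convex subgroup between $K$ and $H$ is an $H$-block.
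\end{proof}

\subsection{Lifting and welding}

A \textbf{valuation} on $G$ is a surjection $v:G\to\Gamma\cup\{\infty\}$, with $\Gamma$ totally ordered and $\Gamma<\infty$, such that $v(g)=\infty\Leftrightarrow g=1$ and $v(g^{-1}h)\geq\min(v(g),v(h))$. Unlike \cite{Leh}, we impose no condition on conjugation. We identify two valuations which differ by an isomorphism of value sets. The sets $G^\gamma:=\{g\mid v(g)\geq\gamma\}$ and $G_\gamma:=\{g\mid v(g)>\gamma\}$ are subgroups.

Assume that each $G^\gamma/G_\gamma$ carries a $G^\gamma$-invariant C-relation $C_\gamma$. Let $\LL_\gamma$ be the family of all left translates of the preimages in $G^\gamma$ of the clusters of $C_\gamma$, and set $\LL:=\bigcup_\gamma\LL_\gamma$.

\begin{Prop}[Construction by lifting]\label{lifting}
The family $\LL$ is laminar, so $C_\LL$ is a left-compatible C-relation, called the \textbf{lifting} of $(C_\gamma)_{\gamma\in\Gamma}$. If $v(g)=\gamma\in\Gamma$, then $B(1,g)$ is the preimage of the ball $B(G_\gamma,gG_\gamma)$ of $C_\gamma$. The subgroups $G^\gamma$ and $G_\gamma$ are convex, and the relation induced on $G^\gamma/G_\gamma$ is $C_\gamma$.
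\end{Prop}

\begin{proof}
A member of $\LL_\gamma$ is a union of cosets of $G_\gamma$ and lies in one coset of $G^\gamma$. Assume that $A\in\LL_\gamma$ meets $A'\in\LL_\delta$, with $\gamma\leq\delta$. If $\gamma<\delta$, then $A'$ lies in one coset of $G_\gamma$, so $A'\subseteq A$. If $\gamma=\delta$, we may translate both sets into $G^\gamma$. By invariance of $C_\gamma$, they are then preimages of clusters, hence nested.

Let $v(g)=\gamma$, and let $A\in\LL_\delta$ contain $1$ and $g$. Then $A\subseteq G^\delta$, so $\delta\leq\gamma$. If $\delta<\gamma$, then $A\supseteq G_\delta\supseteq G^\gamma$. If $\delta=\gamma$, then $A$ is the preimage of a cluster containing the points $G_\gamma$ and $gG_\gamma$. In both cases $A$ contains the preimage of $B(G_\gamma,gG_\gamma)$, which itself belongs to $\LL$. This determines $B(1,g)$.

Finally, $G^\gamma$ and $G_\gamma$ belong to $\LL$. By Lemma \ref{quotient}(i), the induced relation and $C_\gamma$ give the same ball $B(G_\gamma,gG_\gamma)$ for every $g\in G^\gamma\setminus G_\gamma$. Both are invariant, so they are equal.
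\end{proof}

\begin{Rem}[Welding]\label{welding}
The lifting of trivial relations is the valuational relation $C(x,y,z)\Leftrightarrow v(z^{-1}y)>v(z^{-1}x)$. Now consider a linear relation $C_\leq$ on $H/K$, with base point $o=K$. The set $L:=\{h\mid ho\leq o\leq ho\}$ is a subgroup, and $\leq$ induces an invariant total order on $H/L$. If $L=K$, then $C_\leq$ is the order-type relation of this order. If $L\neq K$, lift the trivial relation on $L/K$ and the order-type relation on $H/L$. On $H\setminus K$ we get the q.o
\[L\setminus K\ \precnsim\ \{h\mid ho<o\}\ \precnsim\ \{h\mid ho>o\},\]
where the first two sets are single classes and the third is quasi-ordered by $\leq$. The q.o of $C_\leq$ is obtained by merging the first two classes. This is the welding operation of \cite{Leh}.
\end{Rem}

Accordingly, we say that $C$ is \textbf{built from valuations and orders} if it is a lifting of trivial and linear relations.

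\subsection{Structure theorems}

\begin{Thm}[Structure theorem]\label{structure}
Let $G$ be a group. Lifting is a bijection between:
\begin{itemize}
\item the pairs consisting of a valuation $v:G\to\Gamma\cup\{\infty\}$ and a family $(C_\gamma)_{\gamma\in\Gamma}$ of irreducible $G^\gamma$-invariant C-relations on the sets $G^\gamma/G_\gamma$;
\item the left-compatible C-relations on $G$.
\end{itemize}
We call the $C_\gamma$ the \textbf{components} of their lifting. Each component is exactly one of the following:
\begin{enumerate}[(i)]
\item the trivial relation;
\item the relation $C_\leq$ for a unique non-trivial invariant total q.o $\leq$;
\item a branching relation, in which case every ball is part of a fork.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $C$ be left-compatible. For $g\in G$, let $G^g$ be the smallest convex subgroup containing $g$. For $g\neq1$, let $G_g$ be the largest convex subgroup not containing $g$. Then $G_g\subsetneq G^g$, and no convex subgroup lies strictly between them.

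Set $v(g):=G^g$, and order these subgroups by reverse inclusion, with $\infty=\{1\}$. Since $g^{-1}h$ lies in the larger of $G^g$ and $G^h$, the map $v$ is a valuation. For $g\neq1$ we have $G^{v(g)}=G^g$. We also have $G_{v(g)}=G_g$, because $G^h\subsetneq G^g$ is equivalent to $g\notin G^h$, hence to $h\in G_g$.

Let $C_\gamma$ be the relation induced on $G^\gamma/G_\gamma$. It is irreducible by Lemma \ref{quotient}(iii). By Lemma \ref{quotient}(i) and Proposition \ref{lifting}, $C$ and the lifting of $(C_\gamma)$ have the same ball $B(1,g)$ for every $g\neq1$. Both are left-compatible, so they are equal. This proves surjectivity.

Now assume that $C$ is the lifting of irreducible relations along some valuation $w$, and let $w(g)=\delta\neq\infty$. By Proposition \ref{lifting} and Lemma \ref{quotient}(iii), the subgroups $\{h\mid w(h)>\delta\}$ and $\{h\mid w(h)\geq\delta\}$ are convex, with no convex subgroup strictly between them. Only the second contains $g$, so they are $G_g$ and $G^g$. Hence $w=v$, and the given relations are the induced ones. This proves injectivity.

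The description of the components is Proposition \ref{trichotomy}.
\end{proof}

\begin{Thm}\label{range}
Let $C$ be a left-compatible C-relation on $G$, with left C-q.o $\precsim$. The following are equivalent:
\begin{enumerate}[(i)]
\item $C$ is built from valuations and orders.
\item No component of $C$ is branching.
\item $(CQ_3')$ holds: for all $g,h\in G$, $g^{-1}\precnsim h\precsim g$ implies $h^{-1}\sim g^{-1}$.
\item The action of $G$ on $(G,C)$ by left translations has no fork.
\end{enumerate}
These conditions hold if $C$ is compatible.
\end{Thm}

\begin{proof}
Trivial and linear relations are irreducible, so (i) and (ii) are equivalent by Theorem \ref{structure}.

(ii)$\Rightarrow$(iii). Assume $g^{-1}\precnsim h\precsim g$. Since $x\precsim y$ implies $v(x)\geq v(y)$, the elements $g^{\pm1}$ and $h^{\pm1}$ have the same value $\gamma\neq\infty$. Write $C_\gamma=C_\leq$ and $o=G_\gamma$. For $v(x)=\gamma$, the ball $B(1,x)$ is the preimage of $I_o$ if $xo\leq o$, and of $I_{xo}$ if $xo>o$. Both $B(1,g)$ and $B(1,h)$ strictly contain $B(1,g^{-1})$, so $go>o$ and $ho>o$. By invariance, $g^{-1}o<o$ and $h^{-1}o<o$. Hence $B(1,g^{-1})=B(1,h^{-1})$.

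(iii)$\Rightarrow$(iv). Let $(D,a,b)$ be a fork. After translating $D$ and conjugating $a$ and $b$, we may assume $1\in D$. After exchanging $a$ and $b$ if necessary, we may assume $1\notin aD$. Set $g:=a^{-2}$ and $h:=a^{-1}b$. Since $hD\cap D=\varnothing$, we have
\[g^{-1}\in D,\qquad h\notin D,\qquad h^{-1}\notin D,\qquad h\in a^{-1}D,\qquad g\notin a^{-1}D.\]
The clusters $D$ and $a^{-1}D$ contain $1$, so they are initial segments. It follows that $g^{-1}\precnsim h\precnsim g$ and $g^{-1}\precnsim h^{-1}$, which contradicts $(CQ_3')$.

(iv)$\Rightarrow$(ii). A branching component has a fork, and its preimage is a fork in $G$ by Lemma \ref{quotient}(ii).

Finally, assume that $C$ is compatible and has a fork, and take $D,g,h$ as above. Multiplying $h\in B(1,g)$ on the right by $g^{-1}$ gives $hg^{-1}\in B(g^{-1},1)\subseteq D$. But $hg^{-1}\in hD$, which is disjoint from $D$. This is a contradiction.
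\end{proof}

\begin{Rem}
By uniqueness in Theorem \ref{structure}, $C$ is compatible if and only if the pair $(v,(C_\gamma))$ is invariant under conjugation. In that case, conjugation by an element of $G^\gamma$ preserves $G^\gamma$, $G_\gamma$ and the q.o defining $C_\gamma$. So $G_\gamma$ is normal in $G^\gamma$. If $C_\gamma$ is linear, then the subgroup $L$ of Remark \ref{welding} is also normal, and $G^\gamma/L$ is an ordered group. Insert these subgroups $L$ in the chain, and merge each maximal interval of values carrying trivial relations into a single value. This gives the type-valuation and the structure theorem of \cite[Section 3.4]{Leh}.
\end{Rem}

\section{Groups without branching}\label{groupsection}

We call a group \textbf{unbranched} if all its left-compatible C-relations are built from valuations and orders. Otherwise we say that it \textbf{branches}.

\begin{Prop}\label{criterion}
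For a group $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ branches.
\item Some action of $G$ on a set with a C-relation has a fork.
\item $G$ has a submonoid $P$ with $PP^{-1}\subseteq P\cup P^{-1}$ and $P^{-1}P\not\subseteq P\cup P^{-1}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Theorem \ref{range} gives (i)$\Rightarrow$(ii). Given a fork $(D,a,b)$, set $P:=\{g\mid gD\subseteq D\}$. For $p,q\in P$, the clusters $p^{-1}D$ and $q^{-1}D$ contain $D$. They are therefore nested, so $pq^{-1}\in P\cup P^{-1}$. On the other hand, $a^{-1}b\notin P\cup P^{-1}$. This gives (iii).

Assume (iii). If $gP$ meets $hP$, then $g^{-1}h\in P\cup P^{-1}$, so the two sets are nested. The left translates of $P$ thus define a left-compatible C-relation. Take $a,b\in P$ with $a^{-1}b\notin P\cup P^{-1}$. Then $(P,a,b)$ is a fork, and Theorem \ref{range} gives (i).
\end{proof}

By (iii), subgroups and quotients of unbranched groups are unbranched. By (ii), a group is unbranched as soon as its two-generated subgroups are, and \emph{every group without free subsemigroups is unbranched}.

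\begin{Rem}
This applies to C-minimal groups, whether or not the C-relation is compatible. They are dp-minimal \cite{DGL}, and a dp-minimal group has an abelian normal subgroup with quotient of finite exponent \cite[Proposition 3.1]{Simon}. It therefore satisfies a law $a^nb^n=b^na^n$ and has no free subsemigroup.
\end{Rem}

Following \cite{KR}, a group is \textbf{restrained} if $\langle y^ixy^{-i}\mid i\in\Z\rangle$ is finitely generated for all $x,y$. This property passes to subgroups and quotients, and it excludes free subgroups.

\begin{Lem}\label{necessary}
An unbranched group is restrained.
\end{Lem}

\begin{proof}
Set $x_i:=y^ixy^{-i}$, and assume that $M:=\langle x_i\mid i\in\Z\rangle$ is not finitely generated. Then $y^n\notin M$ for $n\neq0$, since otherwise $M$ would have finite index in $\langle x,y\rangle$.

If $x_1\in\langle x_{-k},\dots,x_0\rangle$ and $x_{-1}\in\langle x_0,\dots,x_k\rangle$ for some $k$, then $\langle x_{-k},\dots,x_k\rangle$ is normalized by $y$ and equals $M$. This is excluded. So, replacing $y$ by $y^{-1}$ if necessary, we may assume that $x_1\notin A:=\langle x_i\mid i\leq0\rangle$.

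Since $y^{-1}Ay\subseteq A$, the set $P:=\bigcup_{n\geq0}Ay^{-n}$ is a submonoid. We have $PP^{-1}=\bigcup_{k\in\Z}Ay^kA$, and $Ay^kA$ lies in $P$ for $k\leq0$ and in $P^{-1}$ for $k\geq0$. The elements $y^{-1}$ and $xy^{-1}$ are in $P$, so $x_1\in P^{-1}P$. But $(P\cup P^{-1})\cap M=A$ does not contain $x_1$. By Proposition \ref{criterion}, the group branches.
\end{proof}

Towards the converse, we study how a normal subgroup acts on a branching relation. In the next two lemmas, $H$ acts transitively on $(X,C)$ and $C$ is branching. No ball is then equal to $X$, since every ball is part of a fork.

\begin{Lem}\label{normal}
Let $N$ be normal in $H$, let $D$ be a ball and set $E:=D^N$. If $E=X$, then $N$ branches. If $E\neq X$, then all translates of $E$ are $N$-blocks, and there is a fork $(E,a',b')$ for $H$.
\end{Lem}

\begin{proof}
Take a fork $(D,a,b)$. If $E=X$, then $(aD)^N=aE=X$. So the ball $D$ lies in some $N$-translate of $aD$, that is, $n_1D\subseteq aD$ for some $n_1\in N$. Likewise $n_2D\subseteq bD$ for some $n_2\in N$, and $(D,n_1,n_2)$ is a fork for $N$.

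If $E\neq X$, then $E$ lies in a ball, so $E\subseteq hD$ for some $h\in H$. Then $(E,ah^{-1},bh^{-1})$ is a fork. The translates $gE=(gD)^N$ are $N$-blocks by Lemma \ref{hull}.
\end{proof}

\begin{Lem}\label{rigidity}
Assume that $H$ is restrained. Let $E$ be a cluster with at least two points, contained in a ball $F$. If $x\in H$ stabilizes every translate of $E$ containing $F$, then $xE=E$.
\end{Lem}

\begin{proof}
Since $E$ contains a ball, there is $y\in H$ with $yE\supseteq F$. Then $E\subseteq yE\subseteq y^2E\subseteq\cdots$, so $x$ stabilizes $y^nE$ for all $n\geq1$. Hence $y^ixy^{-i}$ stabilizes $y^nE$ for all $n>i$. The group $M:=\langle y^ixy^{-i}\mid i\in\Z\rangle$ is generated by finitely many of these elements, so it stabilizes some $y^nE$. Therefore $M=y^{-n}My^n$ stabilizes $E$.
\end{proof}

\begin{Prop}\label{extension}
Let $G$ be restrained and let $N$ be a normal subgroup. If $N$ and $G/N$ are unbranched, then so is $G$.
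\end{Prop}

\begin{proof}
Assume that some left-compatible relation on $G$ has a branching component $X=H/K$. Replacing $G$ by $H$ and $N$ by $N\cap H$, we may assume $G=H$. Take a ball $D$ and set $E:=D^N$. By Lemma \ref{normal}, we have $E\neq X$, and $E$ is part of a fork.

Let $x\in N$, and choose a ball $F$ containing $E\cup xE$. If $E'\supseteq F$ is a translate of $E$, then $E'$ and $xE'$ both contain $xE$. Since $E'$ is an $N$-block, $xE'=E'$. Lemma \ref{rigidity} now gives $xE=E$.

So the monoid $P:=\{h\mid hE\subseteq E\}$ is a union of cosets of $N$. It satisfies Proposition \ref{criterion}(iii), as the proof of that proposition shows, and hence so does its image in $G/N$. Thus $G/N$ branches, a contradiction.
\end{proof}

Let $\EE$ be the smallest class of groups which contains all groups without free subsemigroups and is closed under extensions and directed unions. It contains the groups of subexponential growth. It also contains the elementary amenable groups, because these are obtained from finite and abelian groups by extensions and directed unions \cite{Chou}.

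\begin{Thm}\label{groups}
\begin{enumerate}[(i)]
\item A group in $\EE$ is unbranched if and only if it is restrained.
\item Let $G$ be elementary amenable, or linear over a field. Then $G$ is unbranched if and only if it is restrained, if and only if all its finitely generated subgroups are virtually polycyclic.
\item If a restrained group branches, then some quotient of one of its subgroups is two-generated, left-orderable, restrained, and branches.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) One direction is Lemma \ref{necessary}. For the other, consider the class of groups all of whose restrained subgroups are unbranched. It contains the groups without free subsemigroups. It is closed under directed unions, because branching is detected by two-generated subgroups. It is closed under extensions by Proposition \ref{extension}. So it contains $\EE$.

(ii) Virtually polycyclic groups are restrained and lie in $\EE$. By (i) and Lemma \ref{necessary}, it only remains to show that a finitely generated restrained subgroup of $G$ is virtually polycyclic. We recall the classical argument (cf.\ \cite{Milnor,KR}).

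Let $H$ be finitely generated and restrained, and let $N$ be normal with $H/N$ cyclic. Write $H=\langle y,x_1,\dots,x_k\rangle$ with $x_j\in N$. Then $N$ is generated by $N\cap\langle y\rangle$ and the elements $y^ix_jy^{-i}$, so it is finitely generated. By induction on the length of a series with cyclic or finite factors, the same holds whenever $H/N$ is virtually polycyclic.

It follows that the class of groups whose finitely generated restrained subgroups are virtually polycyclic is closed under extensions. It is also closed under directed unions and contains the finite and the abelian groups. So it contains the elementary amenable groups. Finally, a finitely generated linear group without free subgroups is virtually solvable \cite{Tits}, hence elementary amenable.

(iii) Let $X=H/K$ be a branching component, with $H$ restrained, and let $D$ be a ball. Let $Q$ be the permutation group induced by $H$ on the set of translates of $D$. The monoid $\{h\mid hD\subseteq D\}$ contains the kernel of $H\to Q$, so $Q$ branches by Proposition \ref{criterion}. Some two-generated subgroup of $Q$ then branches, and it suffices to show that $Q$ is left-orderable.

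Let $R$ be the chain of translates of $D$ containing $D$. For $h\in Q$ and all large $F\in R$ we have $F\supseteq h^{-1}D$, so $hF\in R$. For each ultrafilter $\UU$ on $R$ containing all non-empty final segments, set
\[P_\UU:=\{h\in Q\mid hF\supseteq F\text{ for $\UU$-almost all }F\}.\]
This is a submonoid with $P_\UU\cup P_\UU^{-1}=Q$. The subgroup $K_\UU:=P_\UU\cap P_\UU^{-1}$ consists of the elements which stabilize $\UU$-almost all $F$.

Assume that $h$ lies in every $K_\UU$. Every cofinal subset of $R$ belongs to some $\UU$, so $h$ stabilizes all large $F\in R$. By Lemma \ref{rigidity}, $h$ stabilizes every translate of $D$, that is, $h=1$. Now well-order the ultrafilters. Call $h\neq1$ positive if $h\in P_\UU$ for the first $\UU$ such that $h\notin K_\UU$. Exactly one of $h$ and $h^{-1}$ is positive, and a product of positive elements is positive. This defines a left order on $Q$.
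\end{proof}

Solvable groups which are not locally polycyclic therefore branch. We finish by showing that their branching relations still contain a cofinal family of clusters governed by a valuation and an order, as in Example \ref{examples}(b).

\begin{Prop}\label{solvable}
Let a virtually solvable group $H$ act transitively on $(X,C)$, with $C$ branching. Then there are a normal subgroup $N$ and an $H$-orbit $\Omega$ of $N$-blocks such that every ball lies in a member of $\Omega$, no member of $\Omega$ is equal to $X$, and inclusion induces a total order on $\Lambda:=\Omega/N$.
\end{Prop}

\begin{proof}
Take a ball $D$ and a finite series of normal subgroups of $H$ with abelian or finite factors. Since $D^H=X$ and $D^{\{1\}}=D\neq X$, there are consecutive terms $M\supseteq N$ with $D^M=X\neq D^N$. Let $\Omega$ be the set of translates of $D^N$. For every $h\in H$ we have $(hD)^M=X$. So each member of $\Omega$ has an $M$-translate containing any given ball.

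Write $[E_1]\leq[E_2]$ in $\Lambda$ if $nE_1\subseteq E_2$ for some $n\in N$. This is an order, because the members of $\Omega$ are $N$-blocks. The elements above a given one form a chain. Hence the sets $I_\lambda:=\{\mu\mid\mu\leq\lambda\}$ form a laminar family, on which $M/N$ acts.

Assume that $\lambda_1$ and $\lambda_2$ are incomparable. By the first paragraph, there are $\lambda$ above both and $m_1,m_2\in M$ with $m_j\lambda\leq\lambda_j$. Then $(I_\lambda,m_1N,m_2N)$ is a fork for $M/N$. This is impossible, since $M/N$ has no free subsemigroup.
\end{proof}

\begin{Rem}
\begin{enumerate}
\item In Proposition \ref{solvable}, fix $E\in\Omega$. The stabilizers $N_F$ of the members $F\supseteq E$ of $\Omega$ form an increasing chain of subgroups with union $N$. The members of $\Omega$ whose class is at least $[E]$ are the sets $nF$, and they correspond to the cosets $nN_F$. So they are the balls of a valuation on $N$, with radii in a chain on which $H/N$ acts.
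\item We do not know whether every restrained group is unbranched. By Theorem \ref{groups}, a counterexample would give a two-generated left-orderable restrained group which contains a free subsemigroup, has no free subgroup, and lies outside $\EE$.
\end{enumerate}
\end{Rem}

\end{document}
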